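\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\STR}{\mathsf{STR}}
\newcommand{\GAP}{\mathsf{GAP}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp constants for the price of anarchy and stability in Bayesian games with submodular social welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much welfare is lost in Bayesian valid and basic utility games, with or without a mediator. For $n$ players with correlated types, \citet{Fujii25} showed that the strategy representability gap lies between $0.279/\sqrt n$ and $2/\sqrt n$. We prove that it is $(1+o(1))\sqrt{2/n}$. We also prove that the price of anarchy is $(1+o(1))/\sqrt{2n}$ for every equilibrium concept from pure Bayes--Nash equilibria to coarse Bayesian solutions.

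For independent types, the price of anarchy of Bayesian solutions was known to lie in $[0.316,0.441]$. We determine it for separable concave welfare, a class that contains all coverage functions. Its value is $0.3623\ldots$, a constant defined by the Dickman distribution. For general submodular welfare we lower the upper bound to $0.3554$. Our upper bounds hold in basic utility games, which answers a question of Fujii.
\end{abstract}

\section{Introduction}
A Bayesian game loses welfare for two reasons: the players are selfish, and each of them sees only their own type. A mediator who sends private recommendations can reduce this loss or increase it. The two possibilities are measured by the price of stability (PoS) and the price of anarchy (PoA), which compare the best and the worst equilibrium with the full-information optimum.

\citet{Fujii25} analyzed these ratios for Bayesian versions of the valid and basic utility games of \citet{Vetta02}, in which welfare is monotone and submodular. The analysis rests on the \emph{strategy representability gap} (SR gap). This is the fraction of the optimum that fully cooperative players can reach when each action depends on one type only. Its worst-case value is $1-1/e$ for independent priors. For correlated priors, Theorem~3.4 and Proposition~3.6 of that paper place it between $0.279/\sqrt n$ and $2/\sqrt n$ when $n$ is a square. For independent priors, the paper leaves the PoA of Bayesian solutions in the interval $[(1-1/e)/2,\,0.441]$, and asks whether the upper bound also holds in basic utility games.

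\begin{table}[ht]
\centering
\caption{Worst-case ratios. BS stands for Bayesian solutions and their two coarse variants. The new PoA bounds hold for both valid and basic utility games.}
\label{table}
\medskip
\begin{tabular}{l|cc}
 & \citet{Fujii25} & This paper\\ \hline
SR gap (correlated) & $[0.279,\,2]/\sqrt n$ & $(\sqrt2+o(1))/\sqrt n$\\
PoS (basic, correlated, Bayes--Nash) & $[0.279,\,2]/\sqrt n$ & $(\sqrt2+o(1))/\sqrt n$\\
PoA (correlated, every concept) & $[0.139,\,2]/\sqrt n$ & $(1/\sqrt2+o(1))/\sqrt n$\\
PoA (independent, BS, separable concave) & $[0.316,\,0.441]$ & $0.3623\ldots$\\
PoA (independent, BS, submodular) & $[0.316,\,0.441]$ & $[0.316,\,0.3554]$
\end{tabular}
\end{table}

\subsection{Our contribution}
We find the optimal constant in the SR gap theorem, which requires improving both bounds. The lower bound comes from two inequalities about one random strategy profile, with no rounding loss. The upper bound needs a new welfare function, because coverage functions cannot attain it. The results are as follows (see Table~\ref{table}).
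\begin{itemize}
\item For every $n\ge2$, the worst SR gap is between $(\sqrt{2n}-\ln n-4)/n$ and $\sqrt{2n}/n$ (Theorem~\ref{thm:gap}). The same bounds hold for the PoS of Bayes--Nash equilibria in basic utility games (Corollary~\ref{cor:pos}).
\item For separable concave welfare, the SR gap is at least $(2-o(1))/\sqrt n$ (Proposition~\ref{prop:concave}). Fujii's example is therefore asymptotically worst within that class.
\item For correlated priors, the PoA is $1/\sqrt{2n}+O(\log n/n)$ for every equilibrium concept (Theorem~\ref{thm:poa}).
\item For independent priors and separable concave welfare, the PoA of Bayesian solutions is exactly $\alpha^*=0.3623\ldots$ (Theorem~\ref{thm:dickman}). For general submodular welfare it is below $0.3554$ (Theorem~\ref{thm:beyond}).
\end{itemize}

\begin{remark}
We do not determine the last row of Table~\ref{table}. Its lower bound is still Fujii's $(1-1/e)/2$. Theorem~\ref{thm:beyond} shows that Theorem~\ref{thm:dickman} does not extend to all submodular functions.
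\end{remark}

\subsection{Related work}
\citet{Vetta02} proved the PoA bound $1/2$ under complete information, and \citet{Rough15} extended it to coarse correlated equilibria by smoothness. The Bayesian solution is one of the notions of correlated equilibrium compared by \citet{Forges93}. For cost minimization, the analogue of the SR gap was studied by \citet{AEFT10} and, under the name information gap, by \citet{Syr15}.

The closest work is \citet{Fujii25}, from which we take three ideas. The first is to sample each action from the conditional law of the optimum. The second is an example in which the wrong actions of all players fall into a small common part. The third is a mediator who uses the realized types to cover what the players could gain by deviating.

Our other tools also have precedents. Lemma~\ref{lem:two}(ii) uses the greedy recursion of \citet{NWF78}. Lemma~\ref{lem:glue} glues submodular functions in the manner of the predimension constructions of \citet{Hru93}. The description of extreme interim allocation rules by priorities belongs to the theory of reduced-form auctions \citep{Border91,CDW12}. Players who occupy each other's resources appear in the tight example of \citet{Vetta02}.

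\section{Preliminaries}

\subsection{Bayesian games with submodular social welfare}
Each player $i\in N=[n]$ has a type $\theta_i$ in a finite set $\Theta_i$. The profile $\theta$ is drawn from a common prior, and every type has positive probability. Type $\theta_i$ has a finite action set $A_i^{\theta_i}$. These sets are pairwise disjoint, and their union is $E$. Welfare is given by a monotone submodular function $f\colon2^E\to\mathbb R_{\ge0}$. We identify an action profile with the set of its entries and write $f(e\mid X)=f(X\cup\{e\})-f(X)$, and likewise $f(Y\mid X)$ for a set $Y$.

The game is a \emph{valid utility game} if the payoffs satisfy
\[
\sum_i v_i(a)\le f(a)\qquad\text{and}\qquad v_i(a)\ge f(a_i\mid a_{-i})
\]
for all $a$ and $i$. It is a \emph{basic utility game} if the second condition always holds with equality. By submodularity, every $f$ defines a basic utility game. In our examples, actions are sets of \emph{resources}, and $f(X)=g(\bigcup X)$ for a monotone submodular function $g$ on resources. Actions of different players or types still count as different elements of $E$.

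Fix an optimal action profile $o(\theta)$ for each $\theta$, and let $\mu_i^{\theta_i}$ be the law of $o_i(\theta)$ given $\theta_i$. A strategy $s_i$ picks an action $s_i(\theta_i)\in A_i^{\theta_i}$ for each type. Put
\[
\OPT=\E f(o(\theta)),\qquad \STR=\max_s\E f(s_1(\theta_1),\dots,s_n(\theta_n)).
\]
We assume $\OPT>0$. The SR gap of the game is $\STR/\OPT$, and $\GAP_n$ is its infimum over all $n$-player games with arbitrary priors.

\subsection{Equilibrium concepts in Bayesian games}
A \emph{pure Bayes--Nash equilibrium} is a strategy profile in which every type plays a best response. Now let a mediator observe $\theta$ and draw a feasible action profile $a\sim\pi(\theta)$. The rule $\pi$ is a \emph{Bayesian solution} if no player gains by replacing $a_i$ with a function of $(\theta_i,a_i)$. It is a \emph{strategic-form coarse Bayesian solution} (SFCBS) if
\[
\E v_i(a)\ge\E v_i(s_i(\theta_i),a_{-i})\qquad\text{for all $i$ and all strategies $s_i$.}
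\]
By an \emph{equilibrium concept} we mean any class in Figure~1 of \citet{Fujii25}. Each of them contains the pure Bayes--Nash equilibria and is contained in the SFCBSs. The agent-normal-form coarse Bayesian solutions (ANFCBSs) lie between the Bayesian solutions and the SFCBSs.

The PoA and PoS of a game are the smallest and largest expected welfare of an equilibrium, divided by $\OPT$. For a class of games we take the infimum over the class.

\begin{lemma}[{\citealp[Lemma 4.1]{Fujii25}}]\label{lem:half}
In a Bayesian valid utility game, every SFCBS has expected welfare at least $\STR/2$.
\end{lemma}

\subsection{Submodular functions}\label{sec:sub}
A \emph{polymatroid function} is a monotone submodular function that vanishes on $\emptyset$. We often use the inequality
\begin{equation}\label{eq:sub}
f(Y)\le f(X\cup Y)\le f(X)+\sum_{e\in Y}f(e\mid X).
\end{equation}

We call $f$ \emph{separable concave} if it is a finite sum of functions $u(\sum_{e\in X}c(e))$, where $c\ge0$ and $u$ is concave and nondecreasing with $u(0)=0$. This class includes weighted coverage functions and the resource allocation games with unknown weights in Appendix~B of \citet{Fujii25}. Since $E$ is finite, each $u$ may be taken piecewise linear and eventually constant. Hence $f$ is a nonnegative combination of \emph{components}
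\[
f_c(X)=\min\Big\{1,\sum_{e\in X}c(e)\Big\},\qquad c\colon E\to[0,1].
\]

An \emph{allocation rule} is a map $\theta\mapsto q(\theta)\in[0,1]^n$ with $\sum_iq_i(\theta)\le1$. Its \emph{interim rule} is $w_i(\theta_i)=\E[q_i(\theta)\mid\theta_i]$. With each component $f_c$ we associate the allocation rule $q_i=f_c(o_i\mid\{o_1,\dots,o_{i-1}\})$, where $o=o(\theta)$ is the optimum for $f$. Since $q_i\le c(o_i)$, we have
\begin{equation}\label{eq:comp}
\sum_iq_i(\theta)=f_c(o(\theta)),\qquad w_i(\theta_i)\le\E_{r\sim\mu_i^{\theta_i}}[c(r)].
\end{equation}

\subsection{The Dickman distribution}
Let $D$ be the sum of the points of a Poisson process on $(0,1]$ with intensity $dx/x$. Then $\E D=1$. The density of $D$ is $e^{-\gamma}$ times Dickman's function, where $\gamma$ is Euler's constant \citep{Arratia98,PW04}. In particular, it is positive on $(0,\infty)$, and equals $e^{-\gamma}$ on $(0,1]$ and $e^{-\gamma}(1-\ln x)$ on $[1,2]$. Thus, for $1\le t\le2$,
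\begin{equation}\label{eq:dick}
\Pr(D\le t)=e^{-\gamma}(2t-1-t\ln t),\qquad
\E[D;D\le t]=e^{-\gamma}\Big(\frac{3t^2-1}4-\frac{t^2\ln t}2\Big).
\end{equation}
Here $\E[D;D\le t]$ means $\E[D\,\one(D\le t)]$. Let $\tau$ be the unique solution of $\Pr(D>\tau)=\E[D;D\le\tau]$, and let $\alpha^*$ be the common value of the two sides. Numerically, $\tau=1.1458\ldots$ and $\alpha^*=0.3623\ldots$. By definition,
\begin{equation}\label{eq:alpha}
\E\min\{\tau,D\}=(1+\tau)\alpha^*.
\end{equation}

\section{Strategy representability gap}

\begin{theorem}\label{thm:gap}
For every $n\ge2$,
\[
\frac{\sqrt{2n}-\ln n-4}{n}\le\GAP_n\le\frac{\sqrt{2n}}{n}.
\]
\end{theorem}

\subsection{Lower bound}
Subtracting $f(\emptyset)$ from $f$ cannot increase $\STR/\OPT$, so we assume $f(\emptyset)=0$. Given $\theta$, draw actions $r_i^0,r_i^1,r_i^2,\ldots$ from $\mu_i^{\theta_i}$ for each player $i$, all independently. Let $\sigma$ be an independent uniform permutation of $N$. Define
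\begin{gather*}
R_j=\{r^0_{\sigma(1)},\dots,r^0_{\sigma(j)}\},\qquad G_j=\E f(R_j),\qquad \beta_j=G_j-G_{j-1},\\
X_i^k=\{r_i^1,\dots,r_i^k\},\qquad H_k=\frac1n\sum_i\E f(X_i^k).
\end{gather*}
The set $R_n$ is the outcome of a random strategy profile, so $G_n\le\STR$. Submodularity and the symmetry of $\sigma$ give $\beta_1\ge\dots\ge\beta_n\ge0$.

The next lemma says that if $\beta_n$ is small, then many samples from a single type are valuable, and a short prefix of $R_n$ already collects almost as much value.

\begin{lemma}\label{lem:two}
For all integers $k\ge1$ and $1\le J\le n$,
\begin{itemize}
\item[(i)] $H_k\ge\frac kn(\OPT-G_n)-\binom k2\beta_n$;
\item[(ii)] $G_n\ge\big(1-(1-1/k)^J\big)H_k+(n-J)\beta_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\ell\ge0$ and put $Z=R_n\cup\bigcup_iX_i^\ell$. Given $\theta_i$, the set $X_i^\ell$ is independent of $\theta_{-i}$. Hence $(X_i^\ell,o_i(\theta))$ has the same law as $(X_i^\ell,r_i^{\ell+1})$. By submodularity and \eqref{eq:sub},
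\[
n(H_{\ell+1}-H_\ell)=\sum_i\E f(o_i\mid X_i^\ell)\ge\sum_i\E f(o_i\mid Z)\ge\OPT-\E f(Z).
\]
For each $m\ge1$, the pairs $(r_i^m,R_n\setminus\{r_i^0\})$ and $(r_i^0,R_n\setminus\{r_i^0\})$ have the same law. Therefore
\[
\E f(Z)\le G_n+\sum_{m=1}^\ell\sum_i\E f(r_i^m\mid R_n\setminus\{r_i^0\})=G_n+\ell n\beta_n.
\]
Thus $H_{\ell+1}-H_\ell\ge(\OPT-G_n)/n-\ell\beta_n$. Summing over $0\le\ell<k$ proves (i).

(ii) Apply \eqref{eq:sub} with $X=R_{j-1}$ and $Y=X^k_{\sigma(j)}$. Each of the $k$ samples has expected marginal value $\beta_j$, so $H_k\le G_{j-1}+k\beta_j$. Equivalently, $H_k-G_j\le(1-1/k)(H_k-G_{j-1})$. Iterating from $G_0=0$ gives $G_J\ge(1-(1-1/k)^J)H_k$. Finally, $G_n\ge G_J+(n-J)\beta_n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Take $k=\lfloor\sqrt{2n}-\ln n\rfloor$, so that $1\le k\le n$, and take $J=n-\binom k2$. Then
\[
J\ge\tfrac12(\sqrt{2n}-k)(\sqrt{2n}+k)\ge k\ln n,
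\]
and hence $(1-1/k)^J\le1/n$. The terms containing $\beta_n$ in Lemma~\ref{lem:two} now cancel:
\[
G_n\ge\Big(1-\frac1n\Big)\Big(H_k+\binom k2\beta_n\Big)\ge\frac{k-1}n(\OPT-G_n).
\]
Since $(k-1)^2\le2n$, we conclude that
\[
\frac{\STR}{\OPT}\ge\frac{k-1}{n+k-1}\ge\frac{k-1}n-\frac{(k-1)^2}{n^2}\ge\frac{k-3}n\ge\frac{\sqrt{2n}-\ln n-4}n.\qedhere
\]
\end{proof}

\subsection{Upper bound}
We first build the welfare function seen by a single type. It has an action $x_z$ and a common part $y_z$ for each possible state $z$. Given $y_z$, the right action $x_z$ is worth $k$, and every wrong action is worth $1$. The point is that $y_z$ itself is worth only about $k^2/2$.

\begin{lemma}\label{lem:gadget}
Let $k\ge1$ be an integer, let $\kappa=\binom k2+1$, and let $C$ be a finite set. There is a polymatroid function $h$ on $\{x_z,y_z:z\in C\}$, with maximum value $\kappa+k$, such that for all $z$ and all $z'\ne z$,
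\[
h(\{x_z\})=k,\quad h(\{y_z\})=\kappa,\quad h(\{x_z,y_z\})=\kappa+k,\quad h(\{x_{z'},y_z\})=\kappa+1.
\]
\end{lemma}

\begin{proof}
For $j\ge0$, put $b_j=\max\{k-j,0\}$ and $d_j=1+b_j(b_j+1)/2$. Both sequences are nonincreasing, and
\[
d_0=\kappa+k,\qquad d_j-d_{j+1}=b_j,\qquad d_{j+1}-b_j=(b_j-1)(b_j-2)/2\ge0.
\]
Call a set $T$ \emph{open} if it contains no $y$-element. Call it \emph{half-open} if it contains exactly one, say $y_z$, and $x_z\notin T$. Otherwise call it \emph{closed}. As $T$ grows, it can only move forward through these three classes. If $T$ has $j$ $x$-elements, define $h(T)$ to be $d_0-d_j$, $d_0-b_j$ or $d_0$ in the three cases, respectively. The stated values follow.

The marginal values of elements outside $T$ are listed below. Here $j^*\le j$ counts the $x$-elements of $T$ other than $x_z$.
\[
\begin{array}{c|cccc}
 & \text{open} & \text{half-open, }y_z\in T & \text{half-open, }y_z\notin T & \text{closed}\\ \hline
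h(x_z\mid T) & b_j & b_j & \min\{1,b_j\} & 0\\
h(y_z\mid T) & d_{j^*+1} & \text{--} & b_j & 0
\end{array}
\]
All entries are nonnegative, and each is nonincreasing as $T$ grows within its column. A growing set cannot pass between the two half-open columns. The marginals also cannot increase when the class changes, because $d_{j^*+1}\ge d_{j+1}\ge b_j$. Hence $h$ is monotone and submodular.
\end{proof}

We next glue copies of $h$ so that $n$ types share each common part. Given $n$ partitions of a set $\Gamma$, we write $C_i(z)$ for the block of the $i$th partition that contains $z$. Blocks of different partitions are treated as distinct.

\begin{lemma}\label{lem:glue}
Let $n\ge2$, $k\ge1$, $\kappa=\binom k2+1$ and $0<\varepsilon\le1$. There are a finite set $\Gamma$ of states, $n$ partitions of $\Gamma$, and a polymatroid function $g$ on the resources
\[
\{y_z:z\in\Gamma\}\cup\{x_{C,z}:C\text{ a block},\ z\in C\}
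\]
with the following properties.
\begin{itemize}
\item[(a)] $g(\{x_{C_i(z),z}:i\in I\})\ge k|I|$ for all $z\in\Gamma$ and $I\subseteq N$.
\item[(b)] $g(\{y_z\})=\kappa+\varepsilon$ for all $z\in\Gamma$.
\item[(c)] For every block $C$ and every $z'\in C$, the average of $g(x_{C,z'}\mid\{y_z\})$ over $z\in C$ is at most $1+\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $M=nk+\kappa+1$, and choose integers $K>k/\varepsilon$ and $L\ge2M/\varepsilon$.

\emph{The partitions.} The free product of $n$ cyclic groups of order $K$ is residually finite \citep{Gruenberg57}. So it has a finite quotient $\Gamma$ in which no nonempty reduced word of at most $L+1$ syllables is trivial. Let the $i$th partition consist of the left cosets of the image of the $i$th factor. Every block has size $K$.

Consider the bipartite graph that joins each state to the $n$ blocks containing it. Consecutive blocks on a cycle belong to different partitions. A cycle through $m$ states therefore yields a reduced word of $m$ syllables that is trivial in $\Gamma$. Hence every cycle passes through more than $L+1$ states.

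\emph{An auxiliary function.} For each block $C$, let $h_C$ be the function of Lemma~\ref{lem:gadget} on $\{x_{C,z},y_z:z\in C\}$, extended by ignoring all other resources. For a set $T$ of resources, put $Q(T)=\{z:y_z\in T\}$ and
\[
\eta(T)=\sum_Ch_C(T)-\big((n-1)\kappa-\varepsilon\big)|Q(T)|.
\]
This function is submodular, since the subtracted term is modular. Call $T$ \emph{small} if $|Q(T)|\le L$. We claim that, for every small $T$ and every state $z$,
\begin{equation}\label{eq:forest}
\eta(T)\ge\sum_{i=1}^nh_{C_i(z)}(T)-(n-1)\kappa\,\one(z\in Q(T))+\varepsilon|Q(T)|.
\end{equation}
Indeed, the states in $Q(T)\cup\{z\}$ and the blocks containing them induce a forest. Root each of its trees at a state, taking $z$ as one of the roots. Every state $z'\in Q(T)\setminus\{z\}$ has at least $n-1$ child blocks $C$, and each of them satisfies $h_C(T)\ge h_C(\{y_{z'}\})=\kappa$. Different states have different children, and the children of $z$ are the blocks $C_i(z)$. The children of $z'$ thus pay for its term $-(n-1)\kappa$, which proves \eqref{eq:forest}.

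If $z\in Q(T)$, the sum in \eqref{eq:forest} is at least $n\kappa$. Consequently,
\begin{equation}\label{eq:size}
\eta(T)\ge\varepsilon|Q(T)|\qquad\text{for every small }T.
\end{equation}

\emph{The function $g$.} Define
\[
g(T)=\min\big(\{M\}\cup\{\eta(T'):T'\supseteq T,\ T'\text{ small}\}\big).
\]
It is monotone, and $g(\emptyset)=0$ by \eqref{eq:size}. To prove submodularity, take sets $T_1$ and $T_2$. If one of them has value $M$, then monotonicity and $g\le M$ give
\[
g(T_1)+g(T_2)\ge g(T_1\cup T_2)+g(T_1\cap T_2).
\]
Otherwise, choose small sets $T_j'\supseteq T_j$ with $\eta(T_j')=g(T_j)<M$. By \eqref{eq:size}, $|Q(T_j')|\le L/2$. So $T_1'\cup T_2'$ and $T_1'\cap T_2'$ are small, and the same inequality follows from the submodularity of $\eta$.

\emph{The three properties.} For (a), let $T'$ be a small superset of the given set. If $z\notin Q(T')$, then \eqref{eq:forest} gives $\eta(T')\ge k|I|$. If $z\in Q(T')$, it gives $\eta(T')\ge n\kappa+k|I|-(n-1)\kappa\ge k|I|$. Also $M\ge k|I|$.

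For (b), we have $\eta(\{y_z\})=\kappa+\varepsilon\le M$, and \eqref{eq:forest} shows that no small superset has a lower value.

For (c), $\eta(\{y_z,x_{C,z'}\})$ equals $\kappa+\varepsilon+1$ if $z\in C\setminus\{z'\}$, and $\kappa+\varepsilon+k$ if $z=z'$. By (b), the average is at most $1+(k-1)/K\le1+\varepsilon$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
Draw $z\in\Gamma$ uniformly, and give player $i$ the type $C_i(z)$. The actions of type $C$ are the resources $x_{C,z'}$ with $z'\in C$, and the welfare is $g$. Property (a) gives $\OPT\ge nk$.

Given $C_i(z)=C$, the state $z$ is uniform on $C$. Apply \eqref{eq:sub} with $X=\{y_z\}$ to the outcome of any strategy profile. Properties (b) and (c) give $\STR\le\kappa+\varepsilon+n(1+\varepsilon)$. Letting $\varepsilon\to0$, we obtain
\[
\GAP_n\le\frac{\binom k2+1+n}{nk}.
\]
The right-hand side is at most $\sqrt{2n}/n$ exactly when $(k-\sqrt{2n})^2\le k-2$. This holds for $k=\lceil\sqrt{2n}\rceil$: both sides vanish if $n=2$, and $k\ge3$ if $n\ge3$.
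\end{proof}

\subsection{Separable concave welfare}
For square $n$, the coverage example in Proposition~3.6 of \citet{Fujii25} has SR gap at most $2/\sqrt n$. The next result shows that the constant $2$ cannot be lowered within separable concave functions.

\begin{proposition}\label{prop:concave}
If $f$ is separable concave, then for every prior the SR gap is at least
\[
\alpha=\frac{2-1/\sqrt n}{\sqrt n+2}.
\]
\end{proposition}

\begin{proof}
Put $\lambda(v)=(\alpha-v)/(1-v)$ for $0\le v<\alpha$, and $\lambda(v)=0$ for $\alpha\le v\le1$. For $v<\alpha$, the choice of $\alpha$ gives
\[
(\alpha-v)(1+nv)\le\frac n4\Big(\alpha+\frac1n\Big)^2=(1-\alpha)^2.
\]
Hence, for all $v\in[0,1]$,
\[
\lambda(v)v\le(1-\alpha)\frac{v}{1+nv}\le(1-\alpha)\frac{1-(1-v)^n}n.
\]
For $w\in[0,1]^n$ and $I\subseteq N$, let $\Phi_I=1-\prod_{i\in I}(1-w_i)$. The AM--GM inequality, with the product padded by ones to $n$ factors, now yields $\sum_{i\in I}\lambda(w_i)w_i\le(1-\alpha)\Phi_I$.

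We claim that, whenever $q\ge0$ and $\sum_iq_i\le1$,
\begin{equation}\label{eq:dual}
\Phi_N\ge\alpha\sum_iq_i+\sum_i\lambda(w_i)(w_i-q_i).
\end{equation}
The right-hand side is affine in $q$, and the case $q=0$ was just proved. If $q$ is the $j$th unit vector, put $v=\min\{\alpha,w_j\}$. The right-hand side is then
\[
v+\sum_{i\ne j}\lambda(w_i)w_i\le v+(1-v)\Phi_{N\setminus\{j\}}\le\Phi_N.
\]
This proves \eqref{eq:dual}.

Now let each player independently play $r_i\sim\mu_i^{\theta_i}$. Fix a component $f_c$, with its rules $q$ and $w$ from Section~\ref{sec:sub}. Since $f_c(r)\ge1-\prod_i(1-c(r_i))$, \eqref{eq:comp} gives $\E f_c(r)\ge\E\Phi_N$. The last sum in \eqref{eq:dual} has mean zero, so $\E f_c(r)\ge\alpha\,\E f_c(o)$. Summing over the components completes the proof.
\end{proof}

\section{Price of anarchy in Bayesian valid and basic utility games}

\subsection{Correlated case}
The loss from selfishness and the loss from private information can be at their worst in the same game.

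\begin{theorem}\label{thm:poa}
For every equilibrium concept, the PoA over $n$-player games with arbitrary priors is $1/\sqrt{2n}+O(\log n/n)$. This holds both for valid and for basic utility games.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:half} and Theorem~\ref{thm:gap} give the lower bound $(\sqrt{2n}-\ln n-4)/(2n)$. For the upper bound, we construct a basic utility game with a poor pure Bayes--Nash equilibrium.

Let $k$ be the least positive integer with $\binom k2\ge n-1$. Then $\kappa\ge n$ and $k=\sqrt{2n}+O(1)$. Take $n$ disjoint copies of the resources of Lemma~\ref{lem:glue} with $\varepsilon=1/n$, and let welfare be the sum of $g$ over the copies. Draw independent uniform states $z^1,\dots,z^n$. The type of player $i$ consists of $z^i$ and the blocks $C_i(z^j)$ for $j\ne i$. Player $i$ has two kinds of actions.
\begin{itemize}
\item The \emph{passive} action takes $y_{z^i}$ in copy $i$.
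\item An \emph{active} action takes, in each copy $j\ne i$, one resource $x_{C,z'}$ with $z'\in C=C_i(z^j)$.
\end{itemize}
If everyone is passive, each payoff is $\kappa+\varepsilon>n$ by (b). By (c), a deviation to an active action has expected payoff at most $(n-1)(1+\varepsilon)\le n$. So the passive profile is a Bayes--Nash equilibrium, with welfare $n(\kappa+\varepsilon)$.

By (a), the right active actions have welfare at least $n(n-1)k$. The ratio is therefore at most
\[
\frac{\kappa+\varepsilon}{(n-1)k}=\frac{k-1}{2(n-1)}+\frac{1+\varepsilon}{(n-1)k}=\frac1{\sqrt{2n}}+O\Big(\frac1n\Big).\qedhere
\]
\end{proof}

\subsection{Independent case}
From here on, the number of players is unrestricted.

\begin{theorem}\label{thm:dickman}
For games with independent priors and separable concave welfare, the PoA equals $\alpha^*=0.3623\ldots$ for each of Bayesian solutions, ANFCBSs and SFCBSs. The value is the same for valid and basic utility games, and it is unchanged if welfare is restricted to weighted coverage functions.
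\end{theorem}

The lower bound uses an extremal property of the Dickman distribution: no interim rule has a more dispersed sum.

\begin{lemma}\label{lem:dom}
Suppose the types are independent. Let $w$ be the interim rule of an allocation rule, and put $\Lambda=\sum_iw_i(\theta_i)$ and $p=\E\Lambda$. For every bounded nondecreasing concave function $\phi$ on $[0,\infty)$,
\[
\E\phi(\Lambda)\ge(1-p)\phi(0)+p\,\E\phi(D).
\]
\end{lemma}

\begin{proof}
The interim rules form a polytope. The left-hand side is concave in $w$ and the right-hand side is affine, so it suffices to treat the vertices. Each vertex is the unique maximizer of some linear function $\sum_i\E[\ell_i(\theta_i)w_i(\theta_i)]$, and after a perturbation all the numbers $\ell_i(\theta_i)$ are distinct and nonzero. This function is maximized by allocating to the player with the largest realized coefficient, provided that it is positive. Hence every vertex comes from a \emph{priority rule}: there is an ordered list of player--type pairs, and the first realized pair on the list, if any, receives $1$.

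We use induction on the length of the list, for all product priors and all $\phi$ at once. The empty list is trivial. Let the first pair be $(i,\theta_i^*)$, and let $s$ be the probability of $\theta_i^*$. If $s=1$, then $\Lambda=p=1$ and Jensen's inequality applies.

Otherwise, condition player $i$ on not having type $\theta_i^*$, and delete the first pair. Denote the data of this smaller instance by $\theta'$, $w'$, $\Lambda'$ and $p'$. Then $1-p=(1-s)(1-p')$. Let $B$ be an independent Bernoulli variable with mean $s$. We recover $\theta$ from $\theta'$ by setting $\theta_i=\theta_i^*$ when $B=1$. Put
\[
x=w_i'(\theta_i')\in[0,1],\qquad y=(1-s)\sum_{j\ne i}w_j'(\theta_j').
\]
The following table gives the values of two random variables, conditionally on $\theta'$.
\[
\begin{array}{c|cc}
 & B=0 & B=1\\ \hline
\Lambda & y+x & y+1\\
B+(1-s)\Lambda' & y+(1-s)x & y+1+(1-s)x
\end{array}
\]
The two rows have the same mean, and the values in the first row lie between those in the second. By concavity, $\E\phi(\Lambda)\ge\E\phi(B+(1-s)\Lambda')$. Applying the induction hypothesis to $v\mapsto\E\phi(B+(1-s)v)$ gives
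\begin{equation}\label{eq:ind}
\E\phi(\Lambda)\ge(1-p')\,\E\phi(B)+p'\,\E\phi(B+(1-s)D),
\end{equation}
where $D$ is independent of $B$.

Split the Poisson process that defines $D$ at the point $1-s$. By scale invariance, the points below it sum to a copy of $(1-s)D$. The points above it have an independent sum $Y$, with $\Pr(Y>0)=s$ and $\E Y=s$. Thus $\E[Y\mid\one(Y>0)]=\one(Y>0)$, which has the law of $B$. The conditional Jensen inequality gives $\E\phi(B+(1-s)D)\ge\E\phi(D)$. Jensen's inequality also gives $\E\phi(B)\ge(1-s)\phi(0)+s\,\E\phi(D)$. Substituting both bounds into \eqref{eq:ind} completes the induction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dickman}]
Let $a\sim\pi(\theta)$ be an SFCBS of a valid utility game, and put $W=\E f(a)$. Player $i$ may deviate to $r_i\sim\mu_i^{\theta_i}$, drawn independently of $a$ given $\theta$. The two conditions defining valid utility games give
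\[
W\ge\sum_i\E v_i(a)\ge\sum_i\E v_i(r_i,a_{-i})\ge\sum_i\E f(r_i\mid a_{-i}).
\]
Consequently,
\begin{equation}\label{eq:smooth}
(1+\tau)W\ge\E\Big[\tau f(a)+\sum_if(r_i\mid a_{-i})\Big].
\end{equation}
We bound the right-hand side one component at a time. For a component $f_c$,
\[
f_c(r_i\mid a_{-i})=\min\{c(r_i),1-f_c(a_{-i})\}\ge c(r_i)\,(1-f_c(a)).
\]
Let $w$ be the interim rule associated with $f_c$, and put $\Lambda=\sum_iw_i(\theta_i)$. By \eqref{eq:comp}, Lemma~\ref{lem:dom} and \eqref{eq:alpha}, the contribution of $f_c$ is at least
\[
\E\big[\tau f_c(a)+(1-f_c(a))\Lambda\big]\ge\E\min\{\tau,\Lambda\}\ge(1+\tau)\alpha^*\,\E f_c(o).
\]
Summing over the components in \eqref{eq:smooth} gives $W\ge\alpha^*\OPT$.
\end{proof}

For the upper bounds, it is enough to find cheap sets of resources that make all actions unattractive. The next lemma turns such sets into a Bayesian solution of a basic utility game.

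\begin{lemma}\label{lem:basic}
Let $g$ be a polymatroid function on a resource set $\mathcal R$. Consider players with independent types whose actions are subsets of $\mathcal R$, and let $\OPT_g$ be their expected optimal welfare. Suppose that there are sets $S_\theta\subseteq\mathcal R$ and numbers $W$ and $\delta_i\ge0$ such that
\begin{itemize}
\item[(i)] $g(S_\theta)=W$ for all $\theta$;
\item[(ii)] $\E_{\theta_{-i}}[g(a_i\mid S_\theta)]\le\delta_i$ for all $i$, $\theta_i$ and $a_i\in A_i^{\theta_i}$;
\item[(iii)] $\sum_i\delta_i<W$.
\end{itemize}
Then some basic utility game with an independent prior has PoA at most $W/\OPT_g$ for Bayesian solutions. Its welfare is a sum of disjoint copies of $g$.
\end{lemma}

\begin{proof}
By (iii), for large $M$ we can partition $[M]$ into sets $M_i$ with $|M_i|W\ge M\delta_i$. Form two teams $t\in\{1,2\}$, each a copy of the original players, with independent type profiles $\theta^1$ and $\theta^2$. The resources are $\{1,2\}\times[M]\times\mathcal R$, and welfare is the sum of $g$ over the $2M$ copies of $\mathcal R$. Player $i$ of team $t$ has
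\begin{itemize}
\item a \emph{home} action $\{t\}\times[M]\times a_i$ for each original action $a_i$ of type $\theta_i^t$, and
\item an \emph{away} action $\{3-t\}\times M_i\times S_{\theta'}$ for each type profile $\theta'$.
\end{itemize}
The mediator recommends the away action with $\theta'=\theta^{3-t}$. Each copy $(t,m)$ then contains exactly $S_{\theta^t}$, placed there by a single player of the other team.

Following the recommendation pays $|M_i|W$, and by (i) so does every other away action. The recommendation to player $i$ of team $t$ is independent of $\theta^t$. So, by (ii), a home action has conditional expected payoff at most $M\delta_i\le|M_i|W$. We therefore have a Bayesian solution with welfare $2MW$. The home actions achieve $2M\,\OPT_g$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dickman}]
Let $m\ge2$ and $n=m^2$. The resources are the points of $U=[m]^n$, and $g$ is the uniform probability measure on $U$. The types $\theta_j$ are independent and uniform on $[m]$. Put
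\[
U_j=\{u\in U:u_j=\theta_j\},\qquad w_j=(1-1/m)^{j-1}.
\]
The actions of player $j$ are all subsets of $U_j$ of measure $w_j/m$. The sets $U_j\setminus\bigcup_{l<j}U_l$ are feasible and disjoint, so $\OPT_g\ge1-(1-1/m)^n$. This tends to $1$ as $m\to\infty$.

Write $\xi_j=\one(u_j=\theta_j)$ and $\Lambda(u,\theta)=\sum_jw_j\xi_j$. The $\xi_j$ are independent Bernoulli variables with mean $1/m$, whether we fix $\theta$ and draw $u$, or fix $u$ and draw $\theta$. For a threshold $0<t<\tau$, define $S_\theta=\{u:\Lambda(u,\theta)>t\}$. Then $g(S_\theta)=W:=\Pr(\Lambda>t)$ for every $\theta$. Every action of player $j$ has expected marginal value
\[
\delta_j=\frac{w_j}m\Pr(\Lambda\le t\mid\xi_j=1)=\E[w_j\xi_j;\Lambda\le t].
\]
Hence $\sum_j\delta_j=\E[\Lambda;\Lambda\le t]$.

Since $w_j-w_{j+1}=w_j/m$, a Riemann sum shows that, for each $s\ge0$,
\[
\ln\E e^{-s\Lambda}=\sum_j\ln\Big(1-\frac{1-e^{-sw_j}}m\Big)\longrightarrow-\int_0^1\frac{1-e^{-sx}}x\,dx=\ln\E e^{-sD}.
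\]
So $\Lambda$ converges to $D$ in law. As $D$ has a density, $W\to\Pr(D>t)$ and $\sum_j\delta_j\to\E[D;D\le t]$. The second limit is strictly smaller than the first, because $t<\tau$. Lemma~\ref{lem:basic} therefore applies for large $m$, and the resulting welfare function is a weighted coverage function. Letting $m\to\infty$ and then $t\uparrow\tau$ gives the bound $\alpha^*$.
\end{proof}

\subsection{Beyond separable concave welfare}
Placing a copy of the function from Lemma~\ref{lem:gadget} at each point of $U$ pushes the PoA below $\alpha^*$.

\begin{theorem}\label{thm:beyond}
There is a Bayesian basic utility game with an independent prior in which the PoA for Bayesian solutions is less than $0.3554$.
\end{theorem}

\begin{proof}
Take $h$ from Lemma~\ref{lem:gadget} with $k=4$ and $C=[K]$. Thus $h(\{x_z\})=4$ and $h(\{y_z\})=7$, and $h(\{x_z,y_z\})=11$ is the maximum value. Also $h(y_{z'}\mid\{x_z\})=4$ for $z'\ne z$.

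Keep $U$, the types $\theta_1,\dots,\theta_n$ and $\Lambda$ from the preceding proof. The resources are now $U\times\{x_z,y_z:z\in[K]\}$. Let $g(T)$ be the average over $u\in U$ of $h(T_u)$, where $T_u$ is the fiber of $T$ over $u$. Add a player $0$ with an independent uniform type $z\in[K]$ and the single action $U\times\{x_z\}$. The actions of player $j\ge1$ are the sets $V\times\{y_{z'}\}$, where $V$ is one of that player's previous actions and $z'\in[K]$. Choosing $z'=z$ shows that $\OPT_g\ge11(1-(1-1/m)^n)$.

Define the fiber of $S_{z,\theta}$ over $u$ to be
\[
\emptyset\ \text{ if }\Lambda\le\tfrac13,\qquad\{x_z\}\ \text{ if }\tfrac13<\Lambda\le2,\qquad\{x_z,y_z\}\ \text{ if }\Lambda>2.
\]
By the same symmetry as before, conditions (i) and (ii) of Lemma~\ref{lem:basic} hold with
\begin{align*}
W&=4\Pr(\tfrac13<\Lambda\le2)+11\Pr(\Lambda>2),\\
\delta_0&=4\Pr(\Lambda\le\tfrac13),\\
\delta_j&=7\,\E[w_j\xi_j;\Lambda\le\tfrac13]+(4+3/K)\,\E[w_j\xi_j;\tfrac13<\Lambda\le2]\qquad(j\ge1).
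\end{align*}
Let $m,K\to\infty$. We have $\Pr(D\le\frac13)=e^{-\gamma}/3$ and $\E[D;D\le\frac13]=e^{-\gamma}/18$. Together with \eqref{eq:dick} at $t=2$, these give
\begin{align*}
W&\to11-e^{-\gamma}\big(\tfrac{67}3-14\ln2\big)=3.9091\ldots,\\
\sum_{j\ge0}\delta_j&\to e^{-\gamma}\big(\tfrac{25}2-8\ln2\big)=3.9048\ldots.
\end{align*}
So condition (iii) holds for large $m$ and $K$. Since $3.9092/11<0.3554$, Lemma~\ref{lem:basic} proves the theorem.
\end{proof}

\section{Price of stability in Bayesian basic utility games}
In every Bayesian basic utility game, the PoS equals the SR gap for each concept between Bayes--Nash equilibria and strategic-form coarse correlated equilibria \citep[Propositions 5.4 and 5.5]{Fujii25}. Indeed, a strategy profile attaining $\STR$ is an equilibrium, and all these equilibria are distributions over strategy profiles. Theorem~\ref{thm:gap} therefore gives the sharp constant here as well.

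\begin{corollary}\label{cor:pos}
For each of these concepts, the PoS over $n$-player Bayesian basic utility games with arbitrary priors equals $\GAP_n=\sqrt{2/n}-O(\log n/n)$.
\end{corollary}

\end{document}
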